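\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\bb}{\mathbf b}
\newcommand{\db}{\overline\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}[1]{\frac{d#1}{#1}}
\newcommand{\rint}{{}^{*}\!\!\!\int}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

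\title[Comparison of equivariant torsion forms]{The Comparison Formula for Equivariant Analytic Torsion Forms on its Natural Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bismut and Goette, and Li for families, compared the equivariant holomorphic torsion $T_{ge^K}$ with its infinitesimal version $T_{g,K}$. They assume that there is a moment map and that $K$ is small on a fixed line. We remove the moment map and extend the formula to an explicit domain of $K$, which cannot be enlarged in general. For Hamiltonian actions, the Taylor series of $T_{e,K}$ converges, and satisfies the comparison formula, whenever $\|\nabla K^X\|<2\pi$. The constant $2\pi$ is optimal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The holomorphic torsion of Ray and Singer \cite{RS} was extended to K\"ahler fibrations by Bismut, Gillet and Soul\'e \cite{BGS} and by Bismut and K\"ohler \cite{BK}. Ma \cite{Ma} constructed the equivariant torsion forms $T_g$. As a function of $g$, the form $T_g$ is in general singular where the fixed point set jumps.

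To describe these singularities on a single manifold, Bismut and Goette \cite{BG} introduced an infinitesimal torsion $T_{g,K}$, analytic in $K$. They expressed $T_{ge^K}-T_{g,K}$ through Bismut's equivariant Bott--Chern current \cite{B90} and a genus $I$. Their formula is used in the arithmetic residue formula \cite{KR} and in K\"ohler's computation of the torsion forms of $\mathbb P^1$-bundles \cite{Ko}. Li \cite{Li} recently extended it to families. For $\eta$-invariants and $\eta$-forms, see Goette \cite{Go} and Liu and Ma \cite{LM}.

The formulas of \cite{BG,Li} require a moment map. They are proved for $K=zK_0$, with $|z|$ below an unspecified bound depending on $K_0$. The purpose of this paper is to remove both restrictions.

We now describe the setting. Let $\pi:W\to S$ be a holomorphic submersion with compact fiber $X$ of dimension $\ell$. Let $\omega$ be a closed real $(1,1)$-form on $W$ which restricts to a K\"ahler form $\br{\cdot,J\cdot}$ on the fibers. Let $\xi$ be a holomorphic Hermitian bundle on $W$ with $R^\bullet\pi_*\xi$ locally free. A compact Lie group $G$ acts holomorphically and fiberwise on $(W,\xi)$, preserving $\omega$ and the metric of $\xi$.

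Fix a relatively compact open set $S'\subset S$. Let $P^{S'}$ be the space of sums of smooth $(p,p)$-forms on $S'$. We write $\alpha\equiv0$ if $\alpha$ is the sum of a $\partial$-exact and a $\db$-exact smooth form on $S'$. These elements of $P^{S'}$ form the subspace $P^{S',0}$.

Let $g\in G$, and let $\mathfrak z(g)$ be the Lie algebra of its centralizer. For $K\in\mathfrak z(g)$, let $K^X$ be the induced vector field, and put $m(K)=\nabla^{TX}K^X\in\operatorname{End}(TX)$ and $m^\xi(K)=\nabla^\xi_{K^X}-\mathcal L_K$. Let $W_g$ be the fixed point set of $g$, and let $W_{g,K}$ be the zero set of $K^X$ in $W_g$. Their fibers are $X_g$ and $X_{g,K}$. On $W_g$, put $\bb=m(K)-R^{TX}/2i\pi$ and
\[
\eta_{g,K}=\det\nolimits_{TX_g}\Big(\frac{\bb}{1-e^{-\bb}}\Big)\,
\det\nolimits_{TX/TX_g}\big(1-g^{-1}e^{-\bb}\big)^{-1}\,
\Tr\big[g\,e^{m^\xi(K)-R^\xi/2i\pi}\big].
\]
This is the form $\Td_{g,K}(TX)\ch_{g,K}(\xi)$. We write $\eta_g=\eta_{g,0}$. For $\lambda\in\R$, let $TX_\lambda$ be the $e^{i\lambda}$-eigenbundle of $g$ in $TX|_{W_g}$, and let $\Tr_\lambda$ be the trace on it.

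\begin{definition}
Let $\DD_g$ be the set of $K\in\mathfrak z(g)$ such that, over $\overline{S'}$,
\begin{itemize}
\item[(D1)] $1+m(K)/i\lambda$ is positive definite on $TX_\lambda$ for every $\lambda\neq0$;
\item[(D2)] $W_{ge^K}=W_{g,K}$.
\end{itemize}
\end{definition}

Condition (D1) says that the equivariant Todd form meets no pole along the segment $[0,K]$. Let $S_K$ be the Bott--Chern current on $W_g$, recalled in Section \ref{s:BC}. For $K\in\DD_g$, the genus of \cite{BG} on $W_{g,K}$ and the local term of the comparison formula are
\begin{align}
I_{g,K}&=\sum_{\lambda\ne0}\Tr_\lambda\Big[(i\lambda+\bb)^{-1}\log\Big(1+\frac{m(K)}{i\lambda}\Big)\Big],\label{e:I}\\
C_g(K)&=\int_{X_g}\eta_{g,K}\,S_K-\int_{X_{g,K}}\eta_{ge^K}\,I_{g,K}.
\end{align}

In the first two theorems no moment map is assumed.

\begin{theorem}\label{t:A}
There are $\beta>0$ and forms $T_{g,K}\in P^{S'}$, given by the heat kernel formula \eqref{e:def} and holomorphic in $K\in\mathfrak z(g)_\C$, $|K|<\beta$, such that for all real $K$ with $|K|<\beta$,
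\begin{equation}\label{e:main}
T_{g,K}=T_{ge^K}-C_g(K)\quad\text{in }P^{S'}/P^{S',0}.
\end{equation}
If there is a moment map, $T_{g,K}$ can be taken to be the infinitesimal torsion form of \cite{BG,Li}. The integral defining that form then converges, and is holomorphic, on the whole tube $|\re K|<\beta$.
\end{theorem}

The signs in \eqref{e:main} are those obtained in \cite[\S5.4]{Li}. In the introduction of \cite{Li}, $C_g(K)$ appears with the opposite sign.

Our main result extends the formula to all of $\DD_g$.

\begin{theorem}\label{t:B}
The set $\DD_g$ is an open neighborhood of $0$. The class of $T_{g,K}$ extends to a real analytic function on $\DD_g$ which satisfies \eqref{e:main}. Precisely, every point of $\DD_g$ has a complex neighborhood carrying a holomorphic $P^{S'}$-valued function which, at real points, equals $T_{ge^K}-C_g(K)$ modulo $P^{S',0}$. Moreover,
\begin{equation}\label{e:ddbar}
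\frac{\db\partial}{2i\pi}T_{g,K}=\ch_{ge^K}(R^\bullet\pi_*\xi)-\int_{X_g}\eta_{g,K}.
\end{equation}
\end{theorem}

In the Hamiltonian case the extension is determined by its germ at $0$. Let $\mathcal P$ be the Fr\'echet space $P^{S'}/\overline{P^{S',0}}$. If $S'=S$ is compact, K\"ahler or not, then $P^{S,0}$ is closed, because Aeppli cohomology is finite dimensional \cite{Sch}.

\begin{theorem}\label{t:C}
Assume that there is a moment map. Then (D1) implies (D2), so $\DD_g$ is convex. For every $K\in\mathfrak z(g)$, the $\mathcal P$-valued function $z\mapsto T_{g,zK}$ extends holomorphically to
\[
\C\setminus\{x\in\R:\ xK\notin\DD_g\}.
\]
Hence for $K\in\DD_g\cap(-\DD_g)$, its Taylor series at $0$ converges at $z=1$ to $T_{ge^K}-C_g(K)$. For $g=e$, this holds whenever $\|\nabla^{TX}K^X\|<2\pi$ over $\overline{S'}$.
\end{theorem}

Section \ref{s:ex} shows that neither (D1) nor (D2) can be relaxed in general, and that the constant $2\pi$ is optimal. For $\mathbb P^1$ with its homogeneous line bundles, convergence up to $2\pi$ was known from K\"ohler's explicit formula \cite{Ko}, \cite[\S9]{Ko2}. Outside the regions of Theorem \ref{t:A}, $T_{g,K}$ means the analytic extension. We make no claim there about the convergence of the heat integral.

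For a Hamiltonian action over a compact K\"ahler base, Li deduced an expansion of $T_{ge^{zK}}$ up to a bounded error. We obtain a convergent expansion without either assumption.

\begin{corollary}\label{c:D}
Let $K\in\mathfrak z(g)$, and let $\NN_0$ be the normal bundle of $X_{g,K}$ in $X_g$. There is a $P^{S'}$-valued function $F$, meromorphic near $0\in\C$, such that for small real $z\ne0$,
\[
T_{ge^{zK}}\equiv F(z)-\log (z^2)\int_{X_{g,K}}\eta_{ge^{zK}}\Tr^{\NN_0}\Big[\Big(z\,m(K)-\frac{R^{TX}}{2i\pi}\Big)^{-1}\Big].
\]
In bidegree $(p,p)$, the pole of $F$ has order at most $\dim X_g+p+1$.
\end{corollary}

We use the two parameter superconnection and the contour integral of \cite{BG,Li}, but not their comparison theorems. There are three further ingredients. First, the missing moment map is replaced by a $2$-form coming from the Albanese torus of the fiber, which enters the supertraces through a second order Duhamel term. Second, all the supertraces have complete expansions after one blow-up of the parameter plane, in the spirit of \cite{BS}. So we may take finite parts in Stokes' formula, and need not know that $P^{S',0}$ is closed. Third, a finite dimensional comparison formula for two commuting vector fields carries the result across $\DD_g$.

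The paper is organized as follows. Section 1 contains preliminaries. In Section 2 we construct $T_{g,K}$ and state the intermediate analytic results. Section 3 proves Theorem \ref{t:A}, and Section 4 proves the other results above. Section 5 proves the intermediate results.

\section{Equivariant Torsion Forms and Bott--Chern Currents}

In this section we fix our conventions on regularized integrals, and recall the definitions of $T_g$ and $S_K$.

We make some reductions. We replace $G$ by the group generated by $g$ and the identity component of its centralizer. Then $g$ is central and $\mathfrak g=\mathfrak z(g)$. In the Stein factorization $W\to\widetilde S\to S$, the sheets of the finite covering $\widetilde S$ which are moved by $g$ contribute nothing. The contributions of the other sheets add up. So we assume that $S$ and $X$ are connected.

For $|K|$ small, uniformly in the direction of $K$,
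\begin{equation}\label{e:fix}
W_{ge^K}=W_{g,K}\quad\text{over }\overline{S'}.
\end{equation}
Indeed, a fixed point of $ge^K$ lies in an invariant tubular neighborhood of $W_g$, and its projection to $W_g$ is fixed by $e^K$. A $C^1$-small vector field has no nonconstant orbit of period $1$, so this projection is a zero of $K^X$. Finally $ge^K-1$ is invertible on the normal space there.

\subsection{Regularized integrals}
A function $f$ on $]0,1]$, with values in forms on $S'$, is \emph{regular} if $x^kf(x)$ is a smooth function of $\sqrt x\in[0,1]$ for some $k$. Let $[f]_0$ be the constant term of its expansion at $0$. Let $\fp\int_0^1$ be the constant term of $\int_a^1$ as $a\to0$, terms containing $\log a$ being discarded. The zeta regularized integral is
\[
\rint_0^1f\dd x=\fp\int_0^1f\dd x-\Gamma'(1)[f]_0 .
\]
These operations commute with $\partial$ and $\db$, and
\begin{equation}\label{e:parts}
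\rint_0^1xf'(x)\dd x=f(1)-[f]_0,\qquad
\fp\int_0^1f\dd x=-\fp\int_0^1f'(x)\log x\,dx .
\end{equation}
In a regularized integral from $0$ to $\infty$, the part over $[1,\infty[$ is an ordinary integral.

Our parameters are $t>0$ and $s\in[0,1]$. We put
\[
v=t/s,\qquad w=s/t,\qquad \varepsilon=(1-s)/t=1/t-1/v .
\]
\begin{definition}
A function $f(t,s)$, $t\leq1$, is \emph{admissible} if, for some $k$, the product $t^kf$ is a smooth function of $(\sqrt t,\sqrt w)\in[0,1]^2$ on $\{s\le t\}$, and a smooth function of $(\sqrt v,\sqrt s)\in[0,1]^2$ on $\{t\le s\}$. It is \emph{negligible} if it is smooth in $(t,\sqrt s)\in[0,1]^2$ and vanishes to infinite order at $t=0$.
\end{definition}

Negligible functions are admissible. For admissible $f$, let $f^\flat(v)$ be the constant term as $t\to0$ with $v$ fixed. Let $f^\sharp(s)$ be the constant term as $t\to0$ with $s>0$ fixed. Both are regular, and $[f^\flat]_0=[f^\sharp]_0$.

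\begin{lemma}\label{l:adm}
Let $Y$ be the compact fiber of a subfibration of $W$ to which $K^X$ is tangent. Let $F(x,\sqrt t,\sqrt s;\zeta)$ be smooth for $t,s\in[0,1]$, with values in Schwartz functions of $\zeta\in T_{\R,x}X$. Then $\int_YF(x,\sqrt t,\sqrt s;\sqrt wK^X(x))\,dx$ is admissible.
\end{lemma}
\begin{proof}
On $\{s\le t\}$, use $\sqrt s=\sqrt t\sqrt w$. On $\{t\le s\}$, use $\sqrt t=\sqrt v\sqrt s$. Away from the zeros of $K^X$, the integrand vanishes to infinite order at $v=0$. Near them put $x=\exp_y(\sqrt vZ)$, with $Z$ normal to the zero set. Then $K^X(x)/\sqrt v$ is smooth in $(\sqrt v,Z)$, its derivatives grow polynomially, and its norm is at least $c|Z|$. So the integrand is smooth in $(\sqrt v,\sqrt s)$ and Schwartz in $Z$.
\end{proof}

\subsection{Equivariant analytic torsion forms}
Let $\Phi$ be multiplication by $(2i\pi)^{-k/2}$ on $k$-forms. Let
\[
\B_t=\B_t'+\B_t''=\sqrt t\,D^X+\nabla^{\mathbb E}-\frac{c(T)}{2\sqrt{2t}},\qquad N_t=N_V+\frac{i\omega^H}{t}
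\]
be the Bismut superconnection and the number operator on $\mathbb E=\Omega^{0,\bullet}(X,\xi)$. Here $D^X=\db^X+\db^{X,*}$, and the normalizations are those of \cite[\S1]{Li}. By \cite[Theorem 2.6]{BGS},
\begin{equation}\label{e:BGS}
\B_t'^2=\B_t''^2=0,\qquad [\B'_t,N_t]=2t\partial_t\B_t',\qquad[\B''_t,N_t]=-2t\partial_t\B_t''.
\end{equation}
Put $\gamma_t=\Phi\Trs[gN_t\exp(-\B_t^2)]$ and $\ch'_g=\sum_k(-1)^kk\ch_g(R^k\pi_*\xi)$, computed with the $L^2$ metrics. The torsion form of \cite{Ma} is
\begin{equation}\label{e:T}
T_g=-\rint_0^1\gamma_t\dd t+T_g^\infty,\qquad
T_g^\infty=-\int_1^\infty(\gamma_t-\ch'_g)\dd t-\Gamma'(1)\ch_g'.
\end{equation}
It satisfies \eqref{e:ddbar} with $K=0$ \cite[Theorem 2.12]{Ma}.

\subsection{Equivariant Bott--Chern currents}\label{s:BC}
Let $K'$ be the vertical $1$-form dual to $K^X$. Let $d_K=d-2i\pi i_{K^X}=\partial_K+\db_K$. Put
\[
b_{K,t}=\exp\Big(\frac{\db_K\partial_K}{2i\pi t}\frac{\omega}{2\pi}\Big)=\exp\Big(\frac{d_KK'}{4i\pi t}\Big),\qquad d_{K,t}=-\frac{\omega}{2\pi t}b_{K,t}.
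\]

\begin{lemma}\label{l:gauss}
Let $K,L\in\mathfrak g$ commute, with $\br{K^X,L^X}\ge c|L^X|^2$ on $W_g$ for some $c>0$. Let $\NN$ be the normal bundle of $W_{g,L}$ in $W_g$. For a smooth form $\alpha$, the integral $\int_{X_g}\alpha\exp(d_KL'/4i\pi t)$ is smooth in $\sqrt t\geq0$. Its value at $0$ is $\int_{X_{g,L}}\alpha/\det_{\NN}\bb$.

Let $f=\frac12\br{J\mathbf cZ,Z}+O(|Z|^3)$ in normal coordinates, where $\mathbf c$ is skew-adjoint and commutes with $m(L)$ and $\bb$. Inserting $if/t$ multiplies the limit integrand by $\Tr^\NN[\mathbf c\,m(L)^{-1}\bb^{-1}]$.
\end{lemma}
\begin{proof}
As in \cite[\S7.2]{BGV}, dilate $Z$ by $\sqrt t$. Then $L'/t$ becomes smooth in $\sqrt t$, with limit $\br{m(L)Z,\nabla Z}$, and the integrand has a Gaussian bound. The exponent tends to
\[
\frac1{4i\pi}\br{m(L)\nabla Z,\nabla Z}-\frac12\br{m(L)Z,\bb Z}.
\]
It is enough to evaluate the Gaussian integrals on a complex line, where $m(L)=a$ and $\bb=b$. There the exponent is $-\frac a{2\pi}dx\wedge dy+\frac{ab}2|Z|^2$. The integral is $1/b$, and the mean of $\frac i2\br{J\mathbf cZ,Z}=-\frac{\mathbf c}2|Z|^2$ is $\mathbf c/ab$.
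\end{proof}

The current of \cite{B90} is given by
\[
\int_{X_g}\alpha\,S_K=\rint_0^\infty\Big(\int_{X_g}\alpha\,d_{K,t}\Big)\dd t .
\]
We have $t\partial_tb_{K,t}=\frac{\db_K\partial_K}{2i\pi}d_{K,t}$. So if $\alpha$ is a $d_K$-closed sum of $(p,p)$-forms, Lemma \ref{l:gauss} gives
\begin{equation}\label{e:loc}
\frac{\db\partial}{2i\pi}\int_{X_g}\alpha\,S_K=\int_{X_g}\alpha-\int_{X_{g,K}}\frac{\alpha}{\det_{\NN_0}\bb}.
\end{equation}
For $K\in\DD_g$, we have $\eta_{g,K}/\det_{\NN_0}\bb=\eta_{ge^K}$ on $W_{g,K}$. Thus \eqref{e:ddbar} follows from \eqref{e:main}.

\begin{lemma}\label{l:nu}
Let $\alpha$ and $\omega-\nu$ be $d_K$-closed sums of $(p,p)$-forms, and let $q(t)=\int_{X_g}\alpha\frac{\nu}{2\pi t}b_{K,t}$. Then
\[
\rint_0^\infty q\dd t\equiv-\int_{X_g}\alpha S_K,\qquad [q]_0\equiv-\Big[\int_{X_g}\alpha\, d_{K,t}\Big]_0 .
\]
\end{lemma}
\begin{proof}
Put $f(t)=\int_{X_g}\alpha(\omega-\nu)b_{K,t}$. Then $f'=\frac{\db\partial}{2i\pi}\int_{X_g}\alpha(\omega-\nu)d_{K,t}/t$. Hence $[f/t]_0=[f']_0\equiv0$. By \eqref{e:parts}, $\rint_0^\infty\frac ft\dd t=\rint_0^\infty f'\dd t+[f']_0\equiv0$.
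\end{proof}

\section{Infinitesimal Torsion Forms without a Moment Map}

In Section \ref{s:alb} we construct a substitute for the moment map. In Section \ref{s:tr} we prove a transgression formula. In Section \ref{s:def} we state the intermediate results and define $T_{g,K}$. Objects which are linear in $K$ are extended $\C$-linearly to $\mathfrak g_\C$. Repeated indices are summed.

\subsection{A substitute for the moment map}\label{s:alb}
On a compact K\"ahler manifold, the obstruction to a moment map is classically the action on the Albanese torus, cf.\ \cite{Fr}. We need the following version for families.

\begin{proposition}\label{p:alb}
There is an equivariant map $\mu:W\to\mathfrak g^*$ with the following property. Locally over $S$, there are closed real $G$-invariant $1$-forms $h_j$ on $W$ and a constant real antisymmetric matrix $(\Omega^{jk})$, globally defined up to constant changes of frame, such that
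\begin{gather}
i_{K^X}\omega+d\mu_K=\Omega^{jk}\kappa_jh_k,\qquad \kappa_j=h_j(K^X),\quad\mu_K=\br{\mu,K},\label{e:mom}\\
h_j^{(0,1)}=F_{ja}\zeta_a,\qquad \Omega^{jk}F_{ja}F_{kb}=0.\label{e:iso}
\end{gather}
Here the $F_{ja}$ are functions on $S$ and the $\zeta_a$ are $(0,1)$-forms on $W$. The $\kappa_j$ are constants, and they all vanish if $K^X$ has a zero.
\end{proposition}
\begin{proof}
Let $\mathbb H$ be the flat bundle of $g$-invariant classes in $H^1(X,\R)$. The number $V=\int_X\omega^\ell$ is a nonzero constant. Over a ball in $S$, a flat section $a$ of $\mathbb H$ has a unique closed representative $h(a)$ on $W$ which is fiberwise harmonic and satisfies $\int_Xh(a)\omega^\ell=0$. To obtain it, correct any closed representative by an exact form, and then by a closed form from the base. By uniqueness $h(a)$ is $G$-invariant, so $h(a)(K^X)$ is constant. Extend $h$ linearly over $C^\infty(S,\C)$.

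We claim that $h(a)$ has type $(1,0)$ along a fiber $X_0$ on which the complex flat section $a$ has type $(1,0)$. Take holomorphic coordinates $z^i$ along the fibers and $\sigma^\alpha$ on $S$. Let $p_i$ and $f_\alpha$ be the coefficients of $dz^i$ and $d\bar\sigma^\alpha$ in $h(a)$. The coefficients of $d\bar z^i$ vanish on $X_0$, so $f_\alpha$ is a global function on $X_0$. Since $h(a)$ is closed, $\partial f_\alpha/\partial z^i=\partial p_i/\partial\bar\sigma^\alpha$. By harmonicity, $p_i$ is holomorphic in $z$ on every fiber. So $f_\alpha$ is pluriharmonic on $X_0$, hence constant. The normalization of $h(a)$ gives $f_\alpha=0$, which proves the claim.

Let $(a_j)$ be a flat frame and put $h_j=h(a_j)$. The matrix
\[
Q_{jk}=\frac{\ell}{V}\int_Xh_jh_k\,\omega^{\ell-1}
\]
is constant and invertible. Put $\Omega=-Q^{-1}$. The subbundles $\mathbb H^{1,0}$ and $\mathbb H^{0,1}$ are isotropic for $Q$. So $\Omega^{jk}a_j\otimes a_k$ has no component in $\mathbb H^{0,1}\otimes\mathbb H^{0,1}$. With the claim this gives \eqref{e:iso}, where the $\zeta_a$ are the images under $h$ of a frame of $\mathbb H^{0,1}$.

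On a fiber, $i_{K^X}(\omega^\ell h_k)=0$. Hence $Q([i_{K^X}\omega],a_k)=-\kappa_k$, and $\Omega^{jk}\kappa_jh_k-i_{K^X}\omega$ is fiberwise exact. Let $\mu_K$ be its fiberwise primitive of mean zero. The two sides of \eqref{e:mom} then differ by a closed form with no vertical part, hence by a form on $S$. Each of the three terms has zero fiber integral against $\omega^\ell$, so this form vanishes. Equivariance of $\mu$ follows from uniqueness.
\end{proof}

If a moment map is given, we take it for $\mu$ and use no forms $h_j$. In all cases, put
\begin{equation}
\omega_A=\tfrac12\Omega^{jk}h_j\wedge h_k=\Omega^{jk}h_j^{(1,0)}\wedge h_k^{(0,1)},\qquad \nu_K=\omega_A+2i\pi\mu_K .
\end{equation}
By \eqref{e:mom}, $d_K(\omega-\nu_K)=0$.

\subsection{A transgression formula}\label{s:tr}
For a $1$-form $\alpha$ on $W$ with vertical and horizontal parts $\alpha^V$, $\alpha^H$, put $c_t(\alpha)=\sqrt{t/2}\,c(\alpha^V)+\alpha^H$. Extend $c_t$ to all forms by antisymmetrization. For a function $f$, we have $[\B_t',f]=c_t(\partial f)$ and $[\B_t'',f]=c_t(\db f)$. As in \cite{BG,Li}, put
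\[
A=\B_t+\frac\varepsilon2c_t(K')=A'+A'',\qquad \HH=\mathcal L_K+A^2 .
\]
At $s=1$ we have $g\exp(-\HH)=ge^K\exp(-\B_t^2)$. Write $\delta'=[A',\cdot\,]$, $\delta''=[A'',\cdot\,]$ and $N=N_t$.

Let $\tilde\mu$ be a local primitive of $-i_{K^X}\omega$. Then $K'=i(\partial-\db)\tilde\mu$. So locally $A'$ and $A''$ are the conjugates of $\B_t'$ and $\B_t''$ by $e^{-i\varepsilon\tilde\mu/2}$ and $e^{i\varepsilon\tilde\mu/2}$. By \eqref{e:BGS}, $A'^2=A''^2=0$. Put $P=c_t(K'^{(0,1)})=-i\delta''\tilde\mu$. In the variables $(t,\varepsilon)$, \eqref{e:BGS} and $K^X\tilde\mu=0$ give
\begin{equation}\label{e:dH}
t\partial_t\HH=\delta''\delta'N-\tfrac12[\HH,N],\qquad
\partial_\varepsilon\HH=\delta'P+\tfrac i2[\HH,\tilde\mu].
\end{equation}

Let $B_1,\dots,B_k$ be $g$-invariant fiberwise differential operators with coefficients in $\Lambda(T^*S)$. We use a symmetrized form of the brackets of \cite{JLO},
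\[
\br{B_1,\dots,B_k}=\sum_{\sigma\in\mathfrak S_k}\pm\int_{\Delta^k}\Trs\big[ge^{-u_0\HH}B_{\sigma(1)}e^{-u_1\HH}\cdots B_{\sigma(k)}e^{-u_k\HH}\big]du,
\]
with Koszul signs. Thus $\br B=\Trs[gBe^{-\HH}]$. Up to sign, the bracket is the coefficient of $\tau_1\cdots\tau_k$ in $\Trs[g\exp(-\HH_\tau)]$, where $\HH_\tau=\HH-\sum\tau_iB_i$ and $\tau_i$ is a square-zero variable with the parity of $B_i$.

The brackets are graded symmetric and multilinear over forms on $S$. An entry equal to $1$ may be omitted. Since supertraces vanish on supercommutators, $\partial$ and $\db$ act on a bracket as the graded derivations $\delta'$ and $\delta''$ on its entries. For the same reason,
\begin{equation}\label{e:ward}
\br{[\HH,y],B_1,\dots,B_k}-\sum_i\br{B_1,\dots,[B_i,y],\dots,B_k}
\end{equation}
vanishes if $y$ is an even $g$-invariant endomorphism. The expression \eqref{e:ward} still makes sense if $y$ is only a local primitive of a closed $g$-invariant $1$-form $h$. We then denote it by $\mathrm R_h(B_1,\dots,B_k)$.

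Put $Y_j'=c_t(h_j^{(1,0)})$, $Y_j''=c_t(h_j^{(0,1)})$, $\Lambda=\Omega^{jk}\br{Y_j',Y_k''}$, and
\begin{equation}\label{e:nM}
\begin{gathered}
M=i\Phi\big(\br{\mu_K}+\Lambda\big),\qquad n=\Phi\br N-\frac Mt,\qquad q=\frac Mv,\\
\rho=\Phi\Big(\frac i2\mathrm R_{i_{K^X}\omega}(N)+i\,\Omega^{jk}\mathrm R_{h_j}(\delta'N,Y_k'')\Big).
\end{gathered}
\end{equation}
By the usual degree count, these forms lie in $P^{S'}$. In the Hamiltonian case $\Lambda=\rho=0$.

\begin{proposition}\label{p:tr}
In the variables $(t,v)$,
\begin{equation}\label{e:closed}
v\partial_vn-t\partial_tq=\frac1v\big(\partial\alpha'+\db\alpha''+\rho\big),
\end{equation}
where $\alpha',\alpha''$ are linear combinations of $\Phi\br{N,P}$, $\Phi\br{\delta'N,\mu_K}$ and $\Phi\,\Omega^{jk}\br{\delta'N,Y_j',Y_k''}$.
\end{proposition}
\begin{proof}
We compute in the variables $(t,\varepsilon)$. There the left side is $v^{-1}(\partial_\varepsilon\Phi\br N-t\partial_tM)$. By \eqref{e:dH},
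\begin{equation}\label{e:1}
\partial_\varepsilon\br N=-\partial\br{N,P}+\br{\delta'N,P}+\tfrac i2\mathrm R_{i_{K^X}\omega}(N).
\end{equation}
By \eqref{e:dH} and the vanishing of \eqref{e:ward} for $y=N$,
\[
t\partial_t\br{B_1,\dots}=-\br{\delta''\delta'N,B_1,\dots}+\sum_i\big\langle\dots,t\partial_tB_i+\tfrac12[B_i,N],\dots\big\rangle.
\]
In particular, for a $g$-invariant function $f$,
\begin{equation}\label{e:2}
t\partial_t\br f=-\db\br{\delta'N,f}-\br{\delta'N,\delta''f}.
\end{equation}
The operation $t\partial_t+\frac12[\,\cdot,N]$ kills $Y_k''$ and sends $Y_j'$ to $[Y_j',N]$. Also $\delta''Y_k''=0$. Hence
\[
t\partial_t\Lambda=\Omega^{jk}\Big(-\db\br{\delta'N,Y_j',Y_k''}-\br{\delta'N,\delta''Y_j',Y_k''}+\br{[Y_j',N],Y_k''}\Big).
\]
If $h_j=dy_j$ locally, then
\[
\delta''Y_j'=[\HH,y_j]-\kappa_j-\delta'Y_j'',\qquad [Y_j',N]=[\delta'N,y_j].
\]

The term $\delta'Y_j''$ does not contribute. Indeed, by \eqref{e:iso},
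\[
\Omega^{jk}\br{\delta'N,\delta'Y_j'',Y_k''}=\pm\,\Omega^{jk}(\partial F_{ja})F_{kb}\,\br{\delta'N,c_t(\zeta_a),c_t(\zeta_b)}.
\]
The last bracket is antisymmetric in $(a,b)$. Its coefficient is symmetric, as one sees by applying $\partial$ to $\Omega^{jk}F_{ja}F_{kb}=0$. Therefore
\begin{equation}\label{e:3}
t\partial_t\Lambda=\Omega^{jk}\Big(-\db\br{\delta'N,Y_j',Y_k''}+\kappa_j\br{\delta'N,Y_k''}-\mathrm R_{h_j}(\delta'N,Y_k'')\Big).
\end{equation}
By \eqref{e:mom}, $P=-i\delta''\mu_K+i\Omega^{jk}\kappa_jY_k''$. So \eqref{e:1}--\eqref{e:3} give \eqref{e:closed}.
\end{proof}

\subsection{Intermediate results and the definition of $T_{g,K}$}\label{s:def}

\begin{theorem}\label{t:an}
There is $\beta>0$ with the following properties. Consider any bracket whose entries have order at most one and are polynomial in $t^{\pm1/2}$, $s$ and $K$.
\begin{enumerate}
\item[(i)] For real $K$, $|K|<\beta$, the bracket is admissible. If one entry is an endomorphism vanishing near $W_{g,K}$, the bracket is $O(t^\infty)$ for each $s>0$.
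\item[(ii)] At $s=0$ it is regular in $t$, holomorphically in $K\in\mathfrak g_\C$, $|\re K|<\beta$.
\item[(iii)] The corresponding expressions $\mathrm R_h$ are negligible, locally uniformly in $K\in\mathfrak g_\C$, $|K|<\beta$.
\item[(iv)] For $t\geq1$, the bracket is a power of $t$ times a smooth function of $(t^{-1/2},s)\in[0,1]^2$, entire in $K$. As $t\to\infty$, $\br{\mu_K}=O(1)$ and $\Phi\br N\to\ch'_{ge^K}$.
\end{enumerate}
Now let $K$ be real, $|K|<\beta$.
\begin{enumerate}
\item[(v)] As $t\to0$ with $v$ fixed, $M\to\int_{X_g}\eta_{g,K}\frac{\nu_K}{2\pi}b_{K,v}$.
\item[(vi)] Let $f$ be a $g$-invariant function, equal to $\frac12\br{Jm(K)Z,Z}+O(|Z|^3)$ in normal coordinates along $W_{g,K}$. As $t\to0$ with $s>0$ fixed,
\[
\frac iv\Phi\br f\to\int_{X_{g,K}}\eta_{ge^K}\Big(\Tr^{\NN_0}[\bb^{-1}]+\sum_{\lambda\ne0}\Tr_\lambda\Big[\frac{s\,m(K)}{(i\lambda+s\,m(K))(i\lambda+\bb)}\Big]\Big).
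\]
\end{enumerate}
\end{theorem}

Theorem \ref{t:an} is proved in Section \ref{s:an}.

\begin{definition}
For $K\in\mathfrak g_\C$, $|K|<\beta$, set
\begin{equation}\label{e:def}
T_{g,K}=-\rint_0^1n|_{s=0}\dd t+\int_0^1M|_{t=1}\,ds+\int_0^1\!\!\int_0^1\rho\,\frac{ds\,dt}{t^2}+T^\infty_{ge^K}.
\end{equation}
\end{definition}
By (ii)--(iv), this form is holomorphic in $K$.

\section{A proof of Theorem \ref{t:A}}

In Section \ref{s:cont} we prove a regularized Stokes formula for the form $n\,dt/t+q\,dv/v$. We state it abstractly, since it is used again in Section 4. In Section \ref{s:ev} we evaluate its terms.

\subsection{A contour integral}\label{s:cont}

\begin{lemma}\label{l:stokes}
Let $n,M,\alpha',\alpha''$ be any admissible functions, let $\rho$ be negligible, and put $q=M/v$. If \eqref{e:closed} holds, then
\begin{multline}\label{e:stokes}
\rint_0^1n|_{s=0}\dd t-\rint_0^1(n+q)|_{s=1}\dd t+\rint_0^\infty q^\flat\dd v+\fp\int_0^1q^\sharp\dd s\\
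\equiv\int_0^1M|_{t=1}\,ds+\int_0^1\!\!\int_0^1\rho\,\frac{ds\,dt}{t^2}.
\end{multline}
\end{lemma}
\begin{proof}
Let $r$ be the right side of \eqref{e:closed}. On the square $(t,w)\in\,]0,1]^2$ and on the square $(v,s)\in\,]0,1]^2$, the equation reads respectively
\[
-w\partial_wn-t\partial_tq=r,\qquad v\partial_vn-s\partial_s(n+q)=r .
\]
Apply the regularized integral in both variables on each square, use \eqref{e:parts}, and add. The terms on the common edge $v=w=1$ cancel. Since $q=wM$, no regularization is needed at $w=0$ in the terms containing $q$. Modulo exact forms, the integral of $r$ is the double integral in \eqref{e:stokes}. We obtain \eqref{e:stokes}, except that its fourth term is replaced by
\[
\rint_0^1n^\flat\dd v-\rint_0^1n^\sharp\dd s=\fp\int_0^1q^\sharp\dd s+\fp\int_0^1n^\flat\dd v-\fp\int_0^1(n+q)^\sharp\dd s .
\]
Here we used $[n^\flat]_0=[n^\sharp]_0$.

Taking constant terms on the second square gives $v\partial_vn^\flat=r^\flat$ and $s\partial_s(n+q)^\sharp=-r^\sharp$. Both right sides are $\partial$ of a regular function plus $\db$ of a regular function. By the second identity in \eqref{e:parts}, the last two finite parts are $\equiv0$.
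\end{proof}

\begin{lemma}\label{l:M2}
Let $M_2,\alpha',\alpha''$ be admissible. Assume that in the variables $(t,\varepsilon)$ we have $t\partial_tM_2=\partial\alpha'+\db\alpha''+O(t^\infty)$, the error being $O(t^\infty)$ for each fixed $s>0$. Then $q_2=M_2/v$ satisfies $\fp\int_0^1q_2^\sharp\,ds/s\equiv0$ and $[q_2^\sharp]_0\equiv0$.
\end{lemma}
\begin{proof}
In the variables $(t,s)$, the derivative is $t\partial_t-(1-s)\partial_s$. Let $f(s)$, $a'(s)$, $a''(s)$ be the coefficients of $t^1$ in $M_2,\alpha',\alpha''$. Then $\partial_s((1-s)f)=-\partial a'-\db a''$. Hence
\[
q_2^\sharp=sf=\partial\Big(\frac s{1-s}\int_s^1a'\Big)+\db\Big(\frac s{1-s}\int_s^1a''\Big).
\]
The two primitives are smooth on $]0,1]$. At $0$ they have expansions in $s^{k/2}$ and $s^{k/2}\log s$. So we may take their finite parts and constant terms.
\end{proof}

\subsection{Evaluation of the contour integral}\label{s:ev}
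Let $K$ be real with $|K|<\beta$. By Proposition \ref{p:tr} and Theorem \ref{t:an}, Lemma \ref{l:stokes} applies to \eqref{e:nM}. By \eqref{e:T}, the second term of \eqref{e:stokes}, with its sign, is $T_{ge^K}-T_{ge^K}^\infty$. By (v) and Lemma \ref{l:nu}, the third term is $\equiv-\int_{X_g}\eta_{g,K}S_K$.

If $W_{g,K}$ is empty, then $q^\sharp=0$ by (i). Otherwise $\kappa_j=0$, so $d\mu_K=-i_{K^X}\omega$, and $\mu_K$ is locally constant on $W_{g,K}$. As in \cite{BG,Li}, write $\mu_K=\mu_1+\mu_2$, where $\mu_2$ is $g$-invariant, locally constant near $W_{g,K}$, and equal to $\mu_K$ on $W_{g,K}$. By \eqref{e:2}, \eqref{e:3}, (i) and (iii), Lemma \ref{l:M2} applies to $M_2=i\Phi(\br{\mu_2}+\Lambda)$. The contribution of $\mu_1$ to $q^\sharp$ is given by (vi). Integrating it in $s$ and using \eqref{e:I}, we get
\begin{equation}\label{e:sharp}
\fp\int_0^1q^\sharp\dd s\equiv\int_{X_{g,K}}\eta_{ge^K}I_{g,K},\qquad
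[q^\sharp]_0\equiv\int_{X_{g,K}}\eta_{ge^K}\Tr^{\NN_0}[\bb^{-1}].
\end{equation}
So \eqref{e:stokes} is exactly \eqref{e:main} for the form \eqref{e:def}.

Assume now that there is a moment map. The form of \cite{BG,Li} is defined by \eqref{e:T}, with $\gamma_t$ replaced by $n|_{s=0}$ and $\ch_g'$ by $\ch'_{ge^K}$. By (ii) and (iv), it is holomorphic for $|\re K|<\beta$. In the variables $(t,s)$, equation \eqref{e:closed} reads
\[
\partial_s(n+q)+t\partial_t(M/t)=-(\partial\alpha'+\db\alpha'')/t .
\]
Integrate against $ds\,dt/t$ over $[0,1]\times[1,\infty[$, taking finite parts at $t=\infty$. This is allowed by (iv), which also gives $M/t\to0$ and $n+q\to\ch'_{ge^K}$. We find
\[
\int_1^\infty\big((n+q)|_{s=1}-n|_{s=0}\big)\dd t\equiv\int_0^1M|_{t=1}\,ds .
\]
Thus the form of \cite{BG,Li} agrees with \eqref{e:def} modulo $P^{S',0}$. This proves Theorem \ref{t:A}.\qed

\section{The Comparison Formula on the Whole Domain}

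In Section \ref{s:two} we compare the Bott--Chern currents of two commuting vector fields. The idea that the formula of \cite{BG} has such a finite dimensional model is explained in \cite{B11}. We then prove Theorems \ref{t:B}, \ref{t:C} and Corollary \ref{c:D}, and give two examples.

\subsection{Two commuting vector fields}\label{s:two}
Fix $K_1\in\DD_g$, and put $g_1=ge^{K_1}$. Let $\mathfrak z_1$ be the centralizer of $K_1$ in $\mathfrak g$. Take $K=K_1+K_2$ with $K_2\in\mathfrak z_1$ small.

The function $\br{K_1^X,K_2^X}$ is $K_1$-invariant and vanishes on the zero set of $K_1^X$. So it vanishes there to second order, and $|\br{K_1^X,K_2^X}|\le C|K_2||K_1^X|^2$. Hence, for $s\in[0,1]$,
\begin{equation}\label{e:pos}
\br{K^X,K_1^X+sK_2^X}\ge\tfrac12|K_1^X|^2+s|K_2^X|^2 .
\end{equation}
In particular $W_{g,K}=W_{g,K_1}\cap W_{g,K_2}=W_{g_1,K_2}$. By \eqref{e:fix} for $g_1$, this set is $W_{ge^K}$. Since (D1) is an open condition, $K\in\DD_g$.

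\begin{proposition}\label{p:two}
For small real $K_2\in\mathfrak z_1$, the form $C_g(K_1+K_2)-C_{g_1}(K_2)$ agrees modulo $P^{S',0}$ with a holomorphic function of $K_2$.
\end{proposition}
\begin{proof}
If $W_{g,K_1}$ is empty, then $C_{g_1}=0$, and the integral defining $\int_{X_g}\eta_{g,K}S_K$ converges uniformly for small complex $K_2$. So assume that $W_{g,K_1}\neq\emptyset$. Then $i_{K_1^X}\omega_A=0$, and $d_K\nu_{K_2}=-2i\pi\, i_{K_2^X}\omega$. Put
\[
\sigma_1=\frac{\omega-\nu_{K_2}}{2\pi},\qquad\sigma_2=\frac{\nu_{K_2}}{2\pi},\qquad
E=\frac{\db_K\partial_K}{2i\pi}\Big(\frac{\sigma_1}t+\frac{\sigma_2}v\Big)=\frac{d_K(K_1'+sK_2')}{4i\pi t}.
\]
We apply Lemma \ref{l:stokes} to
\[
n=\frac1t\int_{X_g}\eta_{g,K}\,\sigma_1e^E,\qquad M=\int_{X_g}\eta_{g,K}\,\sigma_2e^E .
\]
Equation \eqref{e:closed} holds with $\rho=0$, because
\[
\sigma_2\db_K\partial_K\sigma_1-\sigma_1\db_K\partial_K\sigma_2=\db_K(\sigma_2\partial_K\sigma_1)+\partial_K(\sigma_1\db_K\sigma_2).
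\]

We check that every integral $\int_{X_g}\alpha e^E$ is admissible. By \eqref{e:pos}, only a neighborhood of $X_{g_1}$ matters. There put $x=\exp_y(\sqrt tZ)$, with $y\in X_{g_1}$, and $\zeta=\sqrt wK_2^X(y)$. In a parallel frame, $\sqrt wK_2^X(x)=\zeta+\sqrt s\,O(|K_2||Z|)$. So the degree zero part of $E$ is smooth in $(\sqrt t,\sqrt s,Z,\zeta)$, has derivatives of polynomial growth, and is at most $-c(|Z|^2+|\zeta|^2)$. After integration in $Z$, Lemma \ref{l:adm} applies. At $s=0$, the same substitution shows that $n$ is regular, holomorphically in small complex $K_2$.

Now we evaluate \eqref{e:stokes}. We have $(n+q)|_{s=1}=-\int_{X_g}\eta_{g,K}d_{K,t}$. Lemma \ref{l:gauss} with $L=K_1$ gives
\[
q^\flat=\int_{X_{g_1}}\eta_{g_1,K_2}\frac{\nu_{K_2}}{2\pi v}b_{K_2,v},
\]
to which Lemma \ref{l:nu} applies.

If $W_{g,K}$ is empty, then $q^\sharp=0$. Otherwise split $\mu_{K_2}=\mu_1+\mu_2$ as in Section \ref{s:ev}. The form $\sigma=\sigma_2-i\mu_1$ is $\db_K$-closed near $W_{g,K}$, so $\sigma\db_K\partial_K\omega=\db_K(\sigma\partial_K\omega)$ there. At fixed $\varepsilon$, $t\partial_tE$ is a multiple of $\db_K\partial_K\omega/t$. Thus Lemma \ref{l:M2} removes the contribution of $\sigma$. The contribution of $i\mu_1$ is given by Lemma \ref{l:gauss}, with $L=K_1+sK_2$ and $\mathbf c=s\,m(K_2)$. Integrating in $s$, we get
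\[
\fp\int_0^1q^\sharp\dd s\equiv\int_{X_{g,K}}\eta_{ge^K}\mathcal J,\qquad
\mathcal J=\Tr^{TX_g/TX_{g_1}}\Big[\bb^{-1}\log\Big(1+\frac{m(K_2)}{m(K_1)}\Big)\Big].
\]
So \eqref{e:stokes} becomes
\begin{multline}\label{e:two}
\int_{X_g}\eta_{g,K}S_K-\int_{X_{g_1}}\eta_{g_1,K_2}S_{K_2}+\int_{X_{g,K}}\eta_{ge^K}\mathcal J\\
\equiv-\rint_0^1n|_{s=0}\dd t+\int_0^1M|_{t=1}\,ds+\int_1^\infty\Big(\int_{X_g}\eta_{g,K}d_{K,t}\Big)\dd t .
\end{multline}
The right side is holomorphic in $K_2$.

It remains to treat the genera. On the part of $TX_\lambda$ where $m(K_1)=i\theta_1$, the element $g_1$ acts by $e^{i(\lambda+\theta_1)}$. By (D1), $\lambda+\theta_1=0$ only if $\lambda=\theta_1=0$. Comparing the series \eqref{e:I} term by term, we find that $I_{g,K}-I_{g_1,K_2}+\mathcal J$ is the restriction to $W_{g,K}$ of
\[
\widetilde I=\sum_{\lambda\ne0}\Tr_\lambda\Big[(i\lambda+\bb)^{-1}\log\Big(1+\frac{m(K_1)}{i\lambda}\Big)\Big].
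\]
This is a $d_{K_2}$-closed characteristic form on all of $W_{g_1}$, holomorphic in $K_2$. By \eqref{e:loc},
\[
\int_{X_{g,K}}\eta_{ge^K}\widetilde I\equiv\int_{X_{g_1}}\eta_{g_1,K_2}\widetilde I,
\]
and the right side is holomorphic in $K_2$. Subtracting this from \eqref{e:two} proves the proposition.
\end{proof}

\subsection{A proof of Theorem \ref{t:B}}
Theorem \ref{t:A} for $g_1$ gives
\[
T_{ge^K}-C_g(K)\equiv T_{g_1,K_2}-\big(C_g(K)-C_{g_1}(K_2)\big).
\]
By Proposition \ref{p:two}, the right side has a representative which is holomorphic in $K_2\in\mathfrak z_{1,\C}$. The map $(Y,K_2)\mapsto\operatorname{Ad}(e^Y)(K_1+K_2)$ is an analytic local diffeomorphism from $\mathfrak z_1^\perp\times\mathfrak z_1$ to $\mathfrak g$. Both $\DD_g$ and the form $T_{ge^K}-C_g(K)$ are $\operatorname{Ad}$-invariant. So $\DD_g$ contains a neighborhood of $K_1$, on which we have the required representative.\qed

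\subsection{A proof of Corollary \ref{c:D}}
We use the homogeneity of $S_K$, as in \cite{Ko,Li}. Let $\psi_z$ be multiplication by $z^j$ on forms of degree $2j$ on $W_g$. Then $z\psi_zd_{zK,t}=d_{K,t/z^2}$. So for small real $z\ne0$,
\begin{equation}\label{e:hom}
\int_{X_g}\eta_{g,zK}S_{zK}=\frac1z\int_{X_g}\eta_{g,zK}\,\psi_z^{-1}S_K+\log(z^2)\Big[\int_{X_g}\eta_{g,zK}d_{zK,t}\Big]_0 .
\end{equation}
The first term is meromorphic near $0$. In bidegree $(p,p)$ it involves only $j\le\dim X_g+p$, which bounds its pole as stated. The term of $C_g(zK)$ containing $I$ is meromorphic with the same bound, as one sees by expanding $1/\det_{\NN_0}\bb$.

By Lemma \ref{l:nu}, the coefficient of $\log(z^2)$ is $\equiv-[q^\flat]_0=-[q^\sharp]_0$, where $q$ is the form \eqref{e:nM} for $zK$. We conclude by \eqref{e:sharp} and Theorem \ref{t:A}.\qed

\subsection{A proof of Theorem \ref{t:C}}
Assume (D1), and let $Y$ be a component of $X_{ge^K}$. It is a compact complex submanifold tangent to $K^X$. At an extremum $x$ of $\mu_K|_Y$ we have $K^X(x)=0$, so $x\in X_{g,K}$. By (D1),
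\[
T_xY=\ker(ge^{m(K)}-1)=\ker(g-1)\cap\ker m(K).
\]
Thus $Y$ is a component of $X_{g,K}$, which proves (D2). Condition (D1) is convex.

For $x\in\R$, put $f_x(z)=T_{ge^{xK},(z-x)K}$. By Theorem \ref{t:A}, $f_x$ is holomorphic on a vertical strip around $x$. On the real points of the strip,
\[
T_{ge^{zK}}-f_x(z)=C_{ge^{xK}}((z-x)K)\quad\text{in }\mathcal P.
\]
Since $m(K)$ has imaginary eigenvalues, the forms $\eta_{g,zK}$ and $I_{g,zK}$ extend holomorphically to all nonreal $z$. So does the form $\eta_{ge^{zK}}$ on $W_{g,K}$. The same holds with $ge^{xK}$ in place of $g$. By \eqref{e:hom}, the right side above therefore continues, from either side of $x$, to the whole upper half plane.

Consequently, if two strips overlap, $f_x-f_{x'}$ continues to the upper half plane. Covering a real segment by finitely many strips, we see that $f_0$ continues to the upper half plane. The lower half plane is treated in the same way. By Theorem \ref{t:B} and the identity theorem, these continuations join along the interval $\{x:xK\in\DD_g\}$, where their value is $T_{ge^{xK}}-C_g(xK)$. If $\pm K\in\DD_g$, the resulting domain contains the closed unit disc.\qed

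\subsection{Two examples}\label{s:ex}
In both examples $g=e$.

\emph{Condition (D1).} Let $W=\mathbb P^1\times\C\to S=\C$, with the round metric on the fibers, and let $\sigma$ be the coordinate of $S$. Let $K_0$ generate the rotations, with period $2\pi$. Then $m(K_0)=iu$, where $u\in[-1,1]$ is the height function, and $\DD_e=\{\theta K_0:|\theta|<2\pi\}$. Let $\xi$ be the trivial line bundle with metric $e^{-u|\sigma|^2}$. At $\sigma=0$, the $(1,1)$-part of $\int_X\eta_{e,\theta K_0}$ is a fixed nonzero multiple of
\[
\int_{-1}^1u\,\Td'(i\theta u)\,du\sim\frac{2i}{2\pi-\theta}\quad\text{as }\theta\to2\pi,\qquad \Td(x)=\frac{x}{1-e^{-x}}.
\]
By \eqref{e:ddbar}, the class of $T_{e,\theta K_0}$ is unbounded as $\theta\to2\pi$. So its radius of convergence is exactly $2\pi$.

\emph{Condition (D2).} Let $S$ be a point, let $X=\C/\Gamma$ act on itself by translations, and let $\xi$ be trivial. There is no moment map, and $\DD_e=\C\setminus(\Gamma\setminus\{0\})$. For $K\ne0$, we have $C_e(K)=\operatorname{vol}(X)/\pi|K|^2$. By Theorem \ref{t:A}, $T_{e^K}$ is unbounded near $0$. Since it is $\Gamma$-periodic, $T_{e,K}$ is unbounded near every point outside $\DD_e$.

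\section{The Analysis of the Two Parameter Operator}\label{s:an}

In this section we prove Theorem \ref{t:an}. The rescaled operators have no uniform lower bound. Bismut and Goette handled this with finite propagation speed. We use instead energy estimates with time dependent weights, in the manner of Aronson \cite{Ar}. They give all derivatives in the parameters at once.

\subsection{Weighted estimates}
We work on a closed Riemannian manifold, or on $\R^{2\ell}$ with a metric within a factor $2$ of the Euclidean one. In the second case, all coefficients are constant outside a compact set, locally uniformly in the parameters. Consider
\begin{equation}\label{e:L}
L=\tfrac12\nabla^*\nabla+U\cdot\nabla+V,
\end{equation}
where $\nabla$ is a unitary connection and $U,V$ are matrix valued. Let $\phi(u,x)$, $0\le u\le2$, be a real locally Lipschitz function such that
\begin{equation}\label{e:weight}
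\partial_u\phi+3|d\phi|^2+3|U|^2\le\re V .
\end{equation}
Suppose that $(\partial_u+L)f=F_0+\nabla^*F_1$, and that $f$ decays fast enough. Integration by parts and the Cauchy--Schwarz inequality give
\[
\tfrac12\partial_u\|e^\phi f\|^2+\tfrac18\|e^\phi\nabla f\|^2\le\|e^\phi F_0\|\|e^\phi f\|+3\|e^\phi F_1\|^2 .
\]
Hence, with an absolute constant $C_0$,
\begin{equation}\label{e:energy}
\sup_u\|e^\phi f\|^2+\int_0^2\|e^\phi\nabla f\|^2du\le C_0\Big(\|e^\phi f|_{u=0}\|^2+\int_0^2\big(\|e^\phi F_0\|^2+\|e^\phi F_1\|^2\big)du\Big).
\end{equation}

\begin{lemma}\label{l:G}
On $\R^{2\ell}$, let $L$ depend smoothly on a vector $\zeta$ and on a parameter $p$ in a bounded convex set. Assume that each derivative in $(Z,p,\zeta)$ of the coefficients, including the connection form, is bounded by a polynomial in $|Z|+|\zeta|$. Assume also that for some $0<\delta\le10^{-4}$ and some $C$,
\[
|U|^2\le C+\delta|Z|^2,\qquad\re V\ge\tfrac14|\zeta|^2-C-\delta|Z|^2 .
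\]
Then each derivative in $(Z,Z',p,\zeta)$ of $e^{-L}(Z,Z')$ is
\[
O\big(\exp(-c_0|Z-Z'|^2-c_0|\zeta|^2+20\delta|Z'|^2)\big),\qquad c_0=1/400 .
\]
In particular, the kernel extends smoothly to the closure of the parameter set.
\end{lemma}
\begin{proof}
Fix $Z'$. For $\lambda\in[\frac1{100},\frac1{50}]$ we have $\lambda-24\lambda^2\ge72\delta$. Since $|Z|^2\le2|Z-Z'|^2+2|Z'|^2$, the weight
\[
\phi_\lambda=\frac{\lambda|Z-Z'|^2}{1+u}+u\Big(\frac14|\zeta|^2-4C-8\delta|Z'|^2\Big)
\]
satisfies \eqref{e:weight}. Let $f=e^{-uL}f_0$, with $f_0$ smooth and supported in the unit ball around $Z'$. The coefficients are constant at infinity, so $f$ decays fast enough for \eqref{e:energy}.

A spatial derivative of order $k$ of $f$ satisfies the equation with a source $F_0+\nabla^*F_1$ involving at most $k$ derivatives of $f$. These are controlled by the gradient term of \eqref{e:energy} at order $k-1$. Derivatives in $(p,\zeta)$ produce sources which involve fewer such derivatives of $f$. Powers of $|Z-Z'|$ are absorbed by decreasing $\lambda$. By induction, every derivative of $f$, multiplied by $\exp(\phi_{1/100})$, is bounded in $L^2$ by a polynomial in $|Z'|+|\zeta|$ times a $C^k$ norm of $f_0$.

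This bounds the kernel and its derivatives in $(p,\zeta)$ as distributions, on products of unit balls, for $\frac12\le u\le2$. The kernel is annihilated by $2\partial_u+L_Z+{}^tL_{Z'}$, which is parabolic with scalar principal part. Interior estimates turn these bounds into $C^k$ bounds at $u=1$. The cost is polynomial in $|Z|+|Z'|+|\zeta|$, and is absorbed in the exponent.
\end{proof}

\subsection{Localization of the problem}
We use the Lichnerowicz formula of \cite[Theorem 6.1]{LM}, normalized as in \cite[\S7.1]{Li}:
\begin{equation}\label{e:lich}
\HH=-\frac t2\Big(\nabla^t_{e_i}-\frac{1+s}{2t}K'(e_i)\Big)^2+\frac s{2t}\big(\br{K^X,K^X}-c_t(dK')\big)+\frac t8\mathrm{scal}+c_t(R')-m'(K).
\end{equation}
Here $R'=R^\xi+\frac12\Tr R^{TX}$ and $m'=m^\xi+\frac12\Tr m$. The fiberwise connection $\nabla^t$ is Bismut's connection
\[
\nabla^t=\nabla^{\Lambda(T^{*(0,1)}X)\otimes\xi}+\tfrac1{\sqrt{2t}}\br{S(\cdot)e_j,f_p}c(e_j)f^p+\tfrac1{2t}\br{S(\cdot)f_p,f_q}f^pf^q,
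\]
where $(e_j)$ is an orthonormal vertical frame, $(f_p)$ is a lifted frame of $T_\R S$, and $S(\cdot)$ is the tensor of \cite{B86}. By \cite[Theorem 4.14]{B86},
\begin{equation}\label{e:curv}
t(\nabla^t)^2(e_i,e_j)=c_t\big(\br{R^{TX}e_i,e_j}\big)+tR'(e_i,e_j).
\end{equation}

In this subsection and the next, we replace $f^p$ by $\sqrt tf^p$, and $\tau_i$ by $t^k\tau_i$ with $k$ large. This only multiplies the components of the kernel by powers of $\sqrt t$. It turns $\nabla^t$ into $\nabla^1$, and makes the term $c_t(dK')/t$ bounded. We assume that
\begin{equation}\label{e:range}
|\re K|^2+s|\im K|^2<\beta^2 .
\end{equation}
All estimates are locally uniform in $K$.

Give the fiber the metric $g^{TX}/t$, and include the term $\im K$ of \eqref{e:lich} in the unitary connection. Then $\HH_\tau$ has the form \eqref{e:L}, with
\begin{equation}\label{e:UV}
|U|^2\le C+C_1\beta^2/t,\qquad\re V\ge-C-C_1\beta^2/t .
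\end{equation}
The constant $C_1$ depends only on the geometry.

Fix a small $r>0$. If $\psi$ is $1$-Lipschitz for $g^{TX}$, then
\[
\phi=\frac{\lambda\psi}t-u\Big(\frac{3\lambda^2+4C_1\beta^2}t+4C\Big)
\]
satisfies \eqref{e:weight}. Take $\lambda=r/24$, and let $\psi$ be the distance to the ball $B(x',r/4)$. The argument of Lemma \ref{l:G} gives the following, for $\beta$ small.

\smallskip
(a) \emph{Where $d(x,x')\ge r$, the kernel $k_u(x,x')$ of $e^{-u\HH_\tau}$, $0<u\le1$, is $O(e^{-r^2/200t})$ with all its derivatives.}
\smallskip

Next let $L$ be an operator on $X$ or on $T_{\R,x_0}X$ which satisfies \eqref{e:UV}, and whose coefficients have derivatives bounded by powers of $1/t$. Assume that $L$ agrees with $\HH_\tau$ on $B(x_0,4r)$, up to a change of gauge of size $e^{O(\beta/t)}$. Let $\chi$ be supported in this ball, with $\chi=1$ on $B(x_0,3r)$. For $x'\in B(x_0,2r)$,
\[
\chi k_1(\cdot,x')-e^{-L}(\cdot,x')=\int_0^1e^{-(1-u)L}[L,\chi]k_u(\cdot,x')\,du .
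\]
Apply \eqref{e:energy} with a weight which is constant in space. It shows that $e^{-uL}$ and its derivatives in the parameters act between Sobolev spaces with norms $O(t^{-k}e^{O(\beta/t)})$. With (a), and after decreasing $\beta$, we get the following.

\smallskip
(b) \emph{On $B(x_0,2r)\times B(x_0,2r)$, the kernels of $e^{-\HH_\tau}$ and $e^{-L}$ differ by a negligible function.}

\begin{proof}[Proof of Theorem \ref{t:an} (iii)]
The expression $\mathrm R_h$ is a coefficient of $\int_X\Trs[gE(g^{-1}x,x)]\,dx$, where $E$ is the coefficient of $\tau_0$ in $\exp(-\HH_\tau+\tau_0[\HH_\tau,y])$. By (a), used with a smaller radius, only points $x$ within distance $r$ of some $x_0\in X_g$ matter. Near $x_0$, the form $h$ has a primitive $y$, which is $g$-invariant because $gx_0=x_0$. Extend $y$ from $B(x_0,4r)$ to a function on $X$. By (b), this changes $E(g^{-1}x,x)$ negligibly. For the extended function, $E=[y,e^{-\HH_\tau}]$. This kernel vanishes at $(g^{-1}x,x)$, since $y(g^{-1}x)=y(x)$.
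\end{proof}

\subsection{The structure of the kernel near $X_g$}
Take $x_0\in W_g$, and use the coordinates $x=\exp_{x_0}(\sqrt tZ)$, $Z\in T_{\R,x_0}X$. Trivialize the bundle by radial parallel transport for $\nabla^1-\frac{1+s}{2t}K'$. In a radial gauge, the connection form at $Z$ is $\int_0^1a\,\mathrm{curv}_{aZ}(Z,\cdot)\,da$. So in the variable $Z$ it is the sum of a matrix $O(t|Z|)$ and of a scalar form, which is linear in $K$ and is $O(|K||Z|)$.

In a parallel frame of $T_\R X$, write $K^X(x)=K^X(x_0)+\sqrt t\,\vartheta$, so that $\vartheta=O(|K||Z|)$. Then
\[
\frac s{2t}|K^X|^2=\frac12\big|\zeta+\sqrt s\,\vartheta\big|^2,\qquad\zeta=\sqrt wK^X(x_0).
\]
We regard $\zeta$ as an independent variable. Using a cutoff function of $\sqrt tZ$, we modify the operator outside $B(x_0,4r)$ so that it equals $-\frac12\sum\partial_i^2+\frac12|\zeta|^2$ at infinity.

Suppose that $K$ is real, or that $s=0$ and $\zeta=0$. The resulting operator satisfies the hypotheses of Lemma \ref{l:G}, with $p=(x_0,\sqrt t,\sqrt s,K)$ and $\delta=O(\beta^2)$. Indeed, the contribution of $\im K$ belongs to the unitary connection, and the entries $B_i$ only affect the constant $C$.

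If $Z$ is normal to $X_g$, then $|g^{-1}Z-Z|\ge c|Z|$. So for $\beta$ small, Lemma \ref{l:G} and (b) give
\begin{equation}\label{e:struct}
g\exp(-\HH_\tau)(g^{-1}x,x)=t^{-k}F\big(x_0,\sqrt t,\sqrt s;Z,\sqrt wK^X(x_0)\big)+\text{negligible},
\end{equation}
for $\sqrt t|Z|\le r$. Here $F$ is smooth up to $t=0$ and $s=0$, and is a Schwartz function of its last two arguments. Away from $X_g$ the left side is negligible, by (a).

\begin{proof}[Proof of Theorem \ref{t:an} (i), (ii)]
Integrate \eqref{e:struct} in $Z$ and apply Lemma \ref{l:adm}. This proves admissibility. At $s=0$ the estimates are locally uniform for $|\re K|<\beta$, and the bracket is holomorphic in $K$ for each $t>0$. This gives (ii).

By cyclicity, the bracket is also a coefficient of $\Trs[gB_1\exp(-\HH+\sum_{i\ge2}\tau_iB_i)]$. For fixed $s>0$, \eqref{e:struct} shows that the kernel is $O(t^\infty)$ away from $W_{g,K}$. This completes (i).
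\end{proof}

\subsection{The Getzler rescaling}
We prove (v) and (vi) together. For (v), put $\gamma=g$ and $K_1=K$, and keep $s=t/v$. For (vi), put $\gamma=ge^{sK}$ and $K_1=(1-s)K$. Then $g\exp(-\HH)=\gamma\exp(-\HH_1)$, where $\HH_1$ is the operator \eqref{e:lich} with $(K,s)$ replaced by $(K_1,0)$. In this case $W_\gamma=W_{g,K}$, by \eqref{e:fix}.

Let $\NN$ be the normal bundle of $X_\gamma$ in $X$, and dilate it by $\sqrt t$. By \eqref{e:struct}, the supertrace density is a power of $t$ times a smooth function of $\sqrt t$, with values in Schwartz functions on $\NN$. If it converges pointwise, the negative powers vanish and the convergence holds in the Schwartz space. So it is enough to compute the limit on compact sets.

At $y\in W_\gamma$, use the radial gauge as above, now without rescaling $f^p$ or $\tau_i$. For $e_j\in T_\R X_\gamma$, replace $\sqrt{t/2}\,c(e_j)$ by $e^j\wedge-\frac t2i_{e_j}$. Parallel transport for $\nabla^t$ changes $c_t(e^j)$ by $\sum_p\varphi_p(\sqrt tZ)f^p$, with smooth functions $\varphi_p$ vanishing at $0$. Hence each $c_t(\alpha)$ becomes smooth in $\sqrt t$. Its limit is exterior multiplication by the restriction of $\alpha$ to $W_\gamma$ at $y$.

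Choose the metric on the exterior algebra so that $e^j\wedge$ and $f^p\wedge$ have small norm. By \eqref{e:curv}, Lemma \ref{l:G} then applies for small $t$, with $\zeta=0$. By \eqref{e:lich}, the limit operator is
\[
L_0=-\frac12\Big(\partial_i+\frac12\br{HZ,e_i}\Big)^2+\frac12\Tr H+R^\xi-m^\xi(K_1),\qquad H=R^{TX}-m(K_1).
\]
In case (v) there is also the scalar term $(|K^X|^2-dK')/2v$, which produces $b_{K,v}$. There are also the limits of the insertions, which produce $i\Phi(\mu_K+\omega_A)=\nu_K/2\pi$.

By Mehler's formula, the heat kernel of the first term of $L_0$, relative to $dZ'/(2\pi)^\ell$, is
\[
\det\Big(\frac{H/2}{\sinh(H/2)}\Big)\exp\Big(-\frac12\Big\langle\frac{H/2}{\tanh(H/2)}(Z-Z'),Z-Z'\Big\rangle+\frac12\br{HZ,Z'}\Big).
\]
The rescaled kernels converge to the kernel of $e^{-L_0}$ given by this formula. To see this, apply \eqref{e:energy} to the difference of the two solutions with the same initial value; its source is $O(\sqrt t)$. The usual supertrace identity \cite[Proposition 7.25]{BG} then expresses the limit density as $(-i)^{\dim X_\gamma}$ times the top vertical degree part of $\Trs[\gamma e^{-L_0}(\gamma^{-1}Z,Z)]$, the supertrace being taken on $\Lambda(\overline\NN^*)\otimes\xi$.

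Write $\gamma=e^a$ on $\NN$. At $(\gamma^{-1}Z,Z)$, $Z\in\NN$, the exponent in Mehler's formula is $-\frac12\br{QZ,Z}$, where
\[
Q=-4\,\frac{H/2}{\sinh(H/2)}\sinh\frac a2\,\sinh\frac{a-H}2,\qquad
-Q^{-1}=\sum_{k\in\mathbb Z}\frac1{(a+2i\pi k)(a-H+2i\pi k)}.
\]
The Gaussian integral is $\det_\NN Q^{-1}$. The supertrace of $\gamma$ on $\Lambda(\overline\NN^*)$ is $\det_\NN(1-e^a)$. Multiplying by the remaining factors and applying $\Phi$, we obtain $\eta_{\gamma,K_1}$. This proves (v).

In case (vi), $\eta_{\gamma,K_1}=\eta_{ge^K}$. The insertion $if/v$ tends to $\frac{is}2\br{Jm(K)Z,Z}$, whose Gaussian mean is $-s\Tr^\NN[m(K)Q^{-1}]$. On $TX_\lambda$ we may take $a=i\lambda+s\,m(K)$, and then $\Phi(a-H)=i\lambda+\bb$. The series for $-Q^{-1}$ gives (vi), the term $\lambda=0$ being $\Tr^{\NN_0}[\bb^{-1}]$.\qed

\subsection{The supertraces as $t\to+\infty$}
It remains to prove (iv). We use the perturbation argument underlying \cite[Theorem 9.19]{BGV}. By multilinearity, we may assume that the entries $B_i$ do not depend on $t$. Put $u=t^{-1/2}$ and $D=D^X$. Then
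\[
u^2\HH_\tau=D^2+u[\nabla^{\mathbb E},D]+u^2E(u),
\]
where $E(u)$ is a fiberwise operator of order one, polynomial in $(u,s,K)$.

Let $\Pi$ be the orthogonal projection onto the vector bundle $\ker D$. For small $u$, the spectrum of $u^2\HH_\tau$ splits into a part near $0$ and a part in a sector inside $\{\re\lambda\geq c\}$, with $c>0$. The second part contributes $O(e^{-c/2u^2})$ to $e^{-\HH_\tau}$, in trace norm and with all derivatives. The first part has a Riesz projection $\Pi(u)$ of finite rank. It is smooth in all parameters and holomorphic in $K$, and $\Pi(0)=\Pi$.

Since $\Pi[\nabla^{\mathbb E},D]\Pi=0$, the operator $u^2\HH_\tau\Pi(u)$ vanishes to second order at $u=0$. So $\HH_\tau\Pi(u)$ is smooth at $u=0$. Its value there is
\[
\Pi\big(E(0)-[\nabla^{\mathbb E},D]D^{-2}[\nabla^{\mathbb E},D]\big)\Pi=(\Pi\nabla^{\mathbb E}\Pi)^2+\Pi\Big(\mathcal L_K-\sum\tau_iB_i\Big)\Pi .
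\]
Finally, $\Pi\nabla^{\mathbb E}\Pi$ is the holomorphic Hermitian connection of $R^\bullet\pi_*\xi$ \cite{BK}. This proves (iv), and completes the proof of Theorem \ref{t:an}.\qed

\end{document}
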